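# The Cohen–Tal theorem from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Tal proved that a polynomial of degree $d$ on $\mathbb F_q^n$ is constant on an affine subspace of dimension $\Omega(n^{1/(d-1)})$ through any prescribed point. We prove their exact statement, for all $q$ at once, by comparing degrees in one identity. The only input is the uniqueness of the reduced polynomial of a function. The proof improves their inequality, and a small variation gives the best possible inequality for inclusion-maximal subspaces.

## 1. Introduction

Throughout, $\mathbb F=\mathbb F_q$, $d\ge1$, and *flat* means affine subspace. For $k\ge0$ put

$$N(k,d)=\sum_{i=0}^{d-1}(d-i)\binom{k+i-1}{i},\qquad\text{with }\binom{-1}{0}=1 .$$

**Theorem 1** (Cohen–Tal [5, Theorem 1]). *Let $f\colon\mathbb F^n\to\mathbb F$ be a polynomial of degree at most $d$, and let $u_0\in\mathbb F^n$.*

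*(a) If $k\ge 0$ is the least integer with*

$$n\le k+(d+1)\,N(k,d),\tag{1}$$

*then $f$ is constant on a $k$-dimensional flat through $u_0$.*

*(b) If $d\ge2$, then $f$ is constant on a flat through $u_0$ of dimension at least $\lfloor \frac14 n^{1/(d-1)}\rfloor$. If also $d\le\frac1{10}\log_2 n$, the dimension can be taken to be at least $\frac1{12}\,d\,n^{1/(d-1)}$.*

In [5] the constants in (b) are unspecified and floors are suppressed.

### Previous work

The simplest written proof of the full theorem that I know is the original one. It uses a lemma describing the cosets on which $f$ vanishes, two nested products, a root count on lines, and a small-field DeMillo–Lipton–Schwartz–Zippel lemma. Appendix B of [5] gives a shorter proof for $q=2$, which still uses the last of these.

Earlier, Tardos and Barrington [8] found cubes of dimension $\Omega(n^{1/d})$ over $\mathbb Z_q$. Cook and Magyar [6, Proposition 3] found subspaces of dimension $\Omega_d(n^{1/d})$ in the zero set of a form of degree $d<p$ over $\mathbb F_p$. They used a maximal subspace, polarization, and Warning's lower bound on the number of zeros. Alrabiah et al. [1] proved a local variant of Theorem 1 over $\mathbb F_2$ from a low-weight Chevalley–Warning theorem.

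Two ideas used below are classical. Enlarging a linear space of zeros by solving coefficient equations goes back at least to Brauer [2] and Leep–Schmidt [7]. Comparing a product with the indicator of the origin is Chevalley's argument [4], which we carry out in full. The bound in Theorem 2 can also be obtained by combining these classical methods for systems of forms, although I have not seen Theorem 1 derived that way. See Chen and Ye [3] for related bounds on multilinear maps.

### What is new

The main contribution is a shorter, self-contained proof of Theorem 1. It shares with [5] the plan of studying a flat that cannot be enlarged. It needs no estimate for a number of solutions, no root count on lines, no derivatives or polarization, and no case distinction on $q$. It gives the following stronger statement.

Call a flat *maximal for $f$* if $f$ is constant on it but on no flat strictly containing it.

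**Theorem 2.** *If $f\colon\mathbb F^n\to\mathbb F$ has degree at most $d$ and some $r$-dimensional flat is maximal for $f$, then*

$$n-r\ \le\ \binom{r+d+1}{d-1}\ \le\ d\,N(r,d).$$

The binomial coefficient equals $\bigl(1+\frac{d-1}{r+2}\bigr)N(r,d)$. So the factor $d+1$ in (1) is replaced by one that tends to $1$ as the dimension grows.

A second contribution, Theorem 3, determines the largest possible value of $n-r$ exactly, for every $q$, $d$ and $r$.

## 2. The proof

### Degree

A polynomial is *reduced* if every exponent in it is at most $q-1$. The indicator of the origin in $\mathbb F^m$ is the reduced polynomial

$$\delta(y)=\prod_{i=1}^m\bigl(1-y_i^{\,q-1}\bigr).$$

Every function $g\colon\mathbb F^m\to\mathbb F$ is given by the reduced polynomial $\sum_a g(a)\,\delta(y-a)$. There are equally many functions and reduced polynomials, so this representation is unique. Replacing $y_i^q$ by $y_i$ preserves the function and never raises the degree. Hence **a reduced polynomial has the least degree among all polynomials defining the same function.** This is the standard fact behind the definition of the degree of a function.

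### Proof of Theorem 2

Choose affine coordinates $(x,y)\in\mathbb F^r\times\mathbb F^{n-r}$ in which the maximal flat is $\{y=0\}$. This does not raise the degree of $f$. Sort the terms of $f$ by their $x$-monomial and by their degree in $y$:

$$f(x,y)=f(x,0)+\sum_{(\alpha,j)\in I}x^\alpha f_{\alpha,j}(y).\tag{2}$$

Here $f_{\alpha,j}$ is homogeneous of degree $j$, possibly zero, and

$$I=\{(\alpha,j):\ \alpha\in\mathbb Z_{\ge0}^r,\ \ j\ge1,\ \ |\alpha|+j\le d\},\qquad |\alpha|=\alpha_1+\dots+\alpha_r .$$

The $f_{\alpha,j}$ all vanish at $0$. If they all vanished at some $b\ne0$, homogeneity would give $f(x,tb)=f(x,0)$ for all $x\in\mathbb F^r$ and $t\in\mathbb F$. Then $f$ would be constant on the larger flat $\mathbb F^r\times\mathbb Fb$. So $0$ is their only common zero. That is,

$$\boxed{\ \prod_{i=1}^{n-r}\bigl(1-y_i^{\,q-1}\bigr)=\prod_{(\alpha,j)\in I}\bigl(1-f_{\alpha,j}(y)^{q-1}\bigr)\quad\text{for all }y\in\mathbb F^{n-r}.\ }\tag{3}$$

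The left side is reduced, so its degree is at most that of the right side. Dividing by $q-1$ gives

$$n-r\le\sum_{(\alpha,j)\in I}j .$$

It remains to read off the numbers. There are $\binom{r+i-1}{i}$ vectors $\alpha$ with $|\alpha|=i$, and each allows $d-i$ values of $j$. Thus $|I|=N(r,d)$, and the sum is at most $d\,N(r,d)$. For its exact value, note that $j$ counts the pairs of integers $s,s'\ge0$ with $s+s'=j-1$. So the sum counts the $(\alpha,s,s')\in\mathbb Z_{\ge0}^{r+2}$ with total at most $d-1$, and there are $\binom{r+d+1}{d-1}$ of these. ∎

### Proof of Theorem 1

Among the flats through $u_0$ on which $f$ is constant, take one of largest dimension $r$. It is maximal for $f$.

(a) By Theorem 2, $r$ satisfies (1), so $k\le r$. Take a $k$-dimensional subflat through $u_0$.

(b) For $d\ge2$, the integer $\binom{M}{d-1}$ is strictly increasing in $M\ge d-1$. So Theorem 2 gives

$$n+1\le\binom{2r+d+2}{d-1}=\prod_{i=1}^{d-1}\Bigl(1+\frac{2r+3}{i}\Bigr)\le\bigl(4(r+1)\bigr)^{d-1}.\tag{4}$$

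Put $z=n^{1/(d-1)}$. Then $z<4(r+1)$, so $r\ge\lfloor z/4\rfloor$.

Applying $\binom Ms\le(eM/s)^s$ to the binomial coefficient in (4) gives $z\le e(2r+d+2)/(d-1)$. If $d\le\frac1{10}\log_2n$, then $z\ge2^{10}$, and so

$$2r\ \ge\ \frac{(d-1)z}{e}-d-2\ \ge\ d\Bigl(\frac z{2e}-2\Bigr)\ \ge\ \frac{dz}{6}.\qquad∎$$

This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Comparison with the original proof

Three choices account for the saving.

1. **The new direction is sought in a complement of the flat.** Cohen and Tal, like Cook and Magyar, look for it in all of $\mathbb F^n$. They must therefore show that there are more than $q^r$ solutions. In [5] this requires the bound $\Pr[g\ne0]\ge q^{-\deg g/(q-1)}$ for nonzero functions $g$, proved there by a separate induction. In a complement, one nonzero solution suffices, and the degree of $\delta$ supplies it.

2. **Terms are also sorted by their degree in $y$.** The equations in [5] say that one coset is good. To get a whole line of good cosets, [5] multiplies $\min(q,d+1)$ dilates of their indicator and counts roots on lines. The equations $f_{\alpha,j}=0$ are homogeneous, so each solution brings its line with it. This also removes the factor $d+1$.

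3. **Only a sufficient condition for enlarging the flat is used.** The equivalence in [5, Lemma 3.1], which treats every coset, is replaced by the regrouping (2).

Some fact specific to the field has to enter any proof. Already the case $k=1$, $u_0=0$ of Theorem 1 says that every form of degree $d$ in $d(d+1)+1$ variables has a nontrivial zero, which is false over $\mathbb R$. Here the field enters only through (3) and the comparison of its degrees.

## 4. Complements

### Several polynomials

Let $f_1,\dots,f_\ell$ have degrees at most $d_1,\dots,d_\ell$, with each $d_i\ge1$. Take a flat through $u_0$ of largest dimension $r$ on which all of them are constant. Expand each as in (2), and put all the resulting forms on the right side of (3). This gives

$$n-r\le\sum_{i=1}^{\ell}\binom{r+d_i+1}{d_i-1}\le\sum_{i=1}^{\ell}d_i\,N(r,d_i),$$

which strengthens the inequality of [5, Theorem 3.5].

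### The exact bound for maximal flats

Let $I_q$ consist of those $(\alpha,j)\in I$ for which every $\alpha_i\le q-1$ and $|\alpha|+j>d-(q-1)$. Put

$$B_q(r,d)=\sum_{(\alpha,j)\in I_q}j .$$

**Theorem 3.** *For all $q$, $d\ge1$ and $r\ge0$, the largest possible codimension of an $r$-dimensional flat that is maximal for a polynomial of degree at most $d$ over $\mathbb F_q$ is exactly $B_q(r,d)$.*

*Proof.* For the upper bound, take $f$ reduced in (2), so that every $\alpha_i\le q-1$. For each such $\alpha$, the set $I_q$ keeps the largest $j\in\{1,\dots,d-|\alpha|\}$ from each residue class modulo $q-1$ that occurs. For $(\alpha,j)\in I_q$, let $g_{\alpha,j}$ be the sum of all $f_{\alpha,j'}$ with $j'\equiv j\pmod{q-1}$. Then $\deg g_{\alpha,j}\le j$ and $g_{\alpha,j}(0)=0$.

Positive exponents that are congruent modulo $q-1$ give the same power function on $\mathbb F$. Hence

$$f(x,ty)=f(x,0)+\sum_{(\alpha,j)\in I_q}x^\alpha t^j g_{\alpha,j}(y)$$

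at all points. By maximality, $0$ is the only common zero of the $g_{\alpha,j}$. So (3) holds with these polynomials on the right, and $n-r\le B_q(r,d)$.

For the lower bound, we use the classical norm forms. Identify $\mathbb F^j$ with $\mathbb F_{q^j}$, and let $\nu_j(w)$ be the determinant of multiplication by $w$. This is a form of degree $j$ in $j$ variables over $\mathbb F$ that vanishes only at $0$. Give each $(\alpha,j)\in I_q$ its own block $y_{\alpha,j}$ of $j$ variables, and set

$$f(x,y)=\sum_{(\alpha,j)\in I_q}x^\alpha\,\nu_j(y_{\alpha,j}).$$

This polynomial has degree at most $d$. It vanishes on the flat $\{y=0\}$, which has dimension $r$ and codimension $B_q(r,d)$. Any larger flat contains $\mathbb F^r\times\mathbb Fb$ for some $b\neq0$, and

$$f(x,tb)=\sum_{(\alpha,j)\in I_q}\nu_j(b_{\alpha,j})\,x^\alpha t^j .$$

The monomials $x^\alpha t^j$ here have distinct reductions, and at least one coefficient is nonzero. So this is not the zero function, and $\{y=0\}$ is maximal for $f$. ∎

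For $q>d$ we have $I_q=I$, so the binomial bound in Theorem 2 is attained. For $q=2$ we get $B_2(r,d)=\sum_{i<d}(d-i)\binom ri$, which recovers the separate binary bound of [5, Appendix B]. Theorem 3 concerns flats that cannot be enlarged. It does not determine the largest dimension of a flat on which $f$ is constant.

### The partition theorem

The second structural result of [5] follows by their recursion. The required drop in degree can be read directly from (2).

**Corollary 4** ([5, Theorem 2]). *If $\deg f\le d$, then $\mathbb F^n$ has a partition into flats of dimension $\lfloor\frac1{87}n^{1/(d-1)!}\rfloor$, on each of which $f$ is constant.*

*Proof.* In (2), the function $f(x,0)$ is constant and every $|\alpha|\le d-1$. So $f$ has degree at most $d-1$ on each of the parallel flats $\{y=b\}$. Repeat inside each of them until the degree is at most $1$, and then split into level sets.

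Each final part lies at the end of a chain of flats of dimensions $n=n_d,\dots,n_1,n_0$, where $f$ has degree at most $i$ on the flat of dimension $n_i$. For $2\le i\le d$, inequality (4) gives

$$(n_i+1)^{1/(i-1)!}\le4^{1/(i-2)!}\,(n_{i-1}+1)^{1/(i-2)!}.$$

Also $n_0\ge n_1-1$, so $n_1+1\le2(n_0+1)$. Together these give

$$(n+1)^{1/(d-1)!}\le2\cdot4^{e}\,(n_0+1)<87\,(n_0+1).$$

So every part has at least the stated dimension. Subdivide the larger parts into parallel flats of exactly that dimension. ∎
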